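\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tcn}{tcn}
\newcommand{\cchi}{\chi_{\star}}
\newcommand{\dchi}{\chi_{\Delta}}
\newcommand{\cfchi}{\chi^f_{\star}}
\newcommand{\dfchi}{\chi^f_{\Delta}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Cl}[1]{\ensuremath{C\langle #1\rangle}}

\begin{document}

\noindent{\Large\bfseries A Greedy Proof of the Clustered Colouring Theorem\\
for Bounded Treedepth}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\emph{Abstract.}
A colouring of a graph has \emph{clustering} $c$ if no monochromatic
component has more than $c$ vertices. Norin, Scott and Wood determined how
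many colours are needed to colour a minor-closed class of bounded treedepth
with bounded clustering. We give a one-page proof of their theorem, by
colouring a depth-first search tree greedily and applying the pigeonhole
principle once. The resulting clustering is singly, rather than triply,
exponential in the treedepth. We then recover their theorems on pathwidth and
on fractional colouring.

\bigskip
\hrule

\section{Introduction}

This paper concerns vertex colourings in which adjacent vertices may share a
colour, provided that the monochromatic components are small or have small
degree. Here a \emph{monochromatic component} is a component of the subgraph
induced by a colour class. Wood~\cite{Survey} surveys the area. All graphs are
finite and simple.

A colouring has \emph{defect} $\Delta$ if no vertex has more than $\Delta$
neighbours of its own colour, and \emph{clustering} $c$ if no monochromatic
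component has more than $c$ vertices. For a graph class $\GG$, the
\emph{defective chromatic number} $\dchi(\GG)$ is the least number of colours
with which all graphs in $\GG$ can be coloured with uniformly bounded defect.
The \emph{clustered chromatic number} $\cchi(\GG)$ is defined likewise, with
clustering in place of defect. Clearly $\dchi(\GG)\leq\cchi(\GG)$.

The standard lower bound comes from the following graphs. Let $\Cl{1,k}:=K_1$,
and obtain $\Cl{h+1,k}$ from $k$ disjoint copies of $\Cl{h,k}$ by adding one
vertex, the \emph{root}, adjacent to all the others. Every colouring of
$\Cl{h,k}$ with defect $k-1$ uses at least $h$ colours. Indeed, for $h\geq2$
one of the $k$ copies of $\Cl{h-1,k}$ avoids the colour of the root, and
induction applies to that copy. The \emph{tree-closure-number} $\tcn(\GG)$ is
the least $h$ such that $\Cl{h,k}\notin\GG$ for some $k$. Thus
\begin{equation}\label{Lower}
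\tcn(\GG)-1\leq\dchi(\GG)\leq\cchi(\GG).
\end{equation}

The \emph{depth} of a rooted tree is the number of vertices on a longest path
starting at the root. Its \emph{closure} is the graph in which each vertex is
joined to all its proper ancestors; for example, $\Cl{h,k}$ is the closure of
the complete $k$-ary tree of depth $h$. A graph has \emph{treedepth} at most
$d$ if each of its components is a subgraph of the closure of a rooted tree of
depth at most $d$. A class is \emph{minor-closed} if it contains all minors of
its members. Our purpose is to give a short proof of the main theorem of
Norin, Scott and Wood~\cite{NSW}.

\begin{thm}[\cite{NSW}]\label{Main}
If $\GG$ is a minor-closed class of bounded treedepth, then
$$\dchi(\GG)=\cchi(\GG)=\tcn(\GG)-1.$$
\end{thm}

Section~\ref{Treedepth} proves Theorem~\ref{Main} from first principles. We
show that a graph with treedepth at most $d$ and no $\Cl{h,k}$ minor is
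$(h-1)$-colourable with clustering $2^{h+d-2}k$. The bound in \cite{NSW},
which its authors did not try to optimise, is triply exponential in $d$. A
factor of order $2^d$ is needed already for $h=2$, since the path on $2^d-1$
vertices has treedepth $d$ and no $\Cl{2,3}$ minor.

The second theorem of \cite{NSW} is about pathwidth. A graph has
\emph{pathwidth} at most $w$ if there is a sequence of vertex sets, called
\emph{bags}, each of size at most $w+1$, such that each edge lies within a
bag, and the bags containing any given vertex form a non-empty interval of the
sequence.

\begin{thm}[\cite{NSW}]\label{PathwidthThm}
If $\GG$ is a minor-closed class of bounded pathwidth, then
$$\dchi(\GG)\leq\cchi(\GG)\leq2\tcn(\GG)-2.$$
\end{thm}

These theorems address two conjectures about an arbitrary \emph{proper}
minor-closed class $\GG$, meaning one that omits some graph. In the present
notation, Ossona de Mendez, Oum and Wood~\cite{OOW} conjectured that
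$\dchi(\GG)=\tcn(\GG)-1$, and Norin, Scott, Seymour and Wood~\cite{NSSW}
conjectured that $\cchi(\GG)\leq2\tcn(\GG)-2$. Liu~\cite{Liu} has since proved
the first conjecture, and deduced the second for classes of bounded treewidth.

We know of two earlier proofs of Theorem~\ref{Main}. The original
one~\cite{NSW} records, at each vertex of a tree certifying the treedepth, a
profile of small ranked subgraphs. It groups the vertices by comparing
profiles, and then either colours the groups greedily or builds a minor by
repeatedly splicing ranked graphs. The other is through Liu's
theorem~\cite{Liu}, which is much more general and rests on an elimination
scheme with twelve invariants. The proof below colours the vertices directly,
in one pass. It needs no profiles or auxiliary graphs, and the only minor it
constructs is obtained by adding a single branch set.

Several ingredients have precedents. Colouring along subtrees of a rooted tree
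is the framework of \cite{NSW}. Liu~\cite{Liu} also tracks models of
$\Cl{j,k}$ whose branch sets all attach to a prescribed set, and trades the
depth $j$ against the number of colours on that set. Spending a spare copy of
a model to form a new root appears in \cite{NSSW,Liu}. Van den Heuvel, Ossona
de Mendez, Quiroz, Rabinovich and Siebertz~\cite{HOQRS} partitioned
$K_t$-minor-free graphs into parts spanned by trees with few leaves, and van
den Heuvel and Wood~\cite{vdHW} applied such partitions to improper colouring.
The link between depth-first search and treedepth is standard~\cite{Sparsity}.
What we add is the colouring rule in Lemma~\ref{Key} and its analysis.

The third theorem of \cite{NSW} is fractional. A \emph{fractional
$t$-colouring} of $G$ is a finite family of sets $Y_i\subseteq V(G)$ with
non-negative weights $a_i$ of total at most $t$, such that the sets containing
any given vertex have total weight at least $1$. It has \emph{defect} $\Delta$
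if each $G[Y_i]$ has maximum degree at most $\Delta$, and \emph{clustering}
$c$ if the components of each $G[Y_i]$ have at most $c$ vertices. Let
$\dfchi(\GG)$ and $\cfchi(\GG)$ be the infima of those $t$ for which the
graphs in $\GG$ have fractional $t$-colourings with uniformly bounded defect
and clustering, respectively.

\begin{thm}[\cite{NSW}]\label{FractionalThm}
If $\GG$ is a proper minor-closed class, then
$$\dfchi(\GG)=\cfchi(\GG)=\tcn(\GG)-1.$$
\end{thm}

Sections~\ref{Pathwidth} and~\ref{Fractional} derive
Theorems~\ref{PathwidthThm} and~\ref{FractionalThm}, following the reductions
in \cite{NSW}. In all three theorems $\GG$ omits some complete graph, so
$\tcn(\GG)$ is finite. If $\tcn(\GG)=1$ then no graph in $\GG$ has a vertex,
so we assume throughout that $\tcn(\GG)\geq2$.

\section{Treedepth}\label{Treedepth}

An \emph{$H$-model} in a graph $G$ is a family of disjoint non-empty vertex
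sets $(B_u:u\in V(H))$, called \emph{branch sets}, such that each $G[B_u]$ is
connected, and $G$ has an edge between $B_u$ and $B_v$ whenever $uv\in E(H)$.
Such a model exists exactly when $H$ is a minor of $G$. The following lemma
makes no assumption about treedepth.

\begin{lem}\label{Key}
Let $h\geq2$ and $k\geq1$. Every graph $G$ with no $\Cl{h,k}$ minor has an
$(h-1)$-colouring in which each monochromatic component has a rooted spanning
tree with at most $2^{h-2}k$ leaves.
\end{lem}

\begin{proof}
It suffices to treat connected $G$. Let $T$ be a depth-first search spanning
tree of $G$, so every edge of $G$ joins a vertex to one of its ancestors in
$T$. For a vertex $v$, let $D_v$ consist of $v$ and its descendants, and let
$N_v$ be the set of vertices outside $D_v$ that are adjacent in $G$ to a
vertex of $D_v$. Then $G[D_v]$ is connected, and $N_v$ consists of proper
ancestors of $v$.

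\subsubsection*{Choosing the Colours}

Colour the vertices from the root downwards, with colours $1,\dots,h-1$. When
we reach $v$, all of $N_v$ is already coloured. Say that a (possibly empty)
set $S$ of colours \emph{forces} $v$ if
\begin{quote}
$G[D_v]$ contains a $\Cl{h-|S|,k}$-model in which every branch set has, for
each colour in $S$, a neighbour of that colour in $N_v$.
\end{quote}
Call $v$ \emph{forced} if some set forces it, and \emph{free} otherwise. The
rule is:
\begin{itemize}
\item if $v$ is forced, give $v$ the colour of its parent;
\item if $v$ is free, give $v$ a colour that does not appear on $N_v$.
\end{itemize}
This is always possible. The root $r$ is free, since $N_r=\emptyset$ and $G$
has no $\Cl{h,k}$-model. And if all $h-1$ colours appear on $N_v$, then the
$\Cl{1,k}$-model with branch set $D_v$ shows that $v$ is forced.

\subsubsection*{Counting the Leaves}

Let $X$ be the vertex set of a monochromatic component, with colour $\alpha$.
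We may assume that $|X|\geq2$. If $v\in X$ is free, then $\alpha$ does not
appear on $N_v$, and so $X\subseteq D_v$. Hence $X$ has at most one free
vertex. On the other hand, $X$ contains the parent of each of its forced
vertices. Therefore $T[X]$ is a tree, rooted at a free vertex $x$.

Let $L$ be the set of leaves of $T[X]$ (its vertices with no child in $X$),
and let $R:=X\setminus L$. Then $G[R]$ is connected, and the sets $R$ and
$D_y$ $(y\in L)$ are pairwise disjoint subsets of $D_x$. For $y\in L$, each
vertex of $N_y$ lies either on the $xy$-path in $T$, and hence in $R$, or
outside $D_x$, and hence in $N_x$. All of $R$ has colour $\alpha$ and none of
$N_x$ does, so
\begin{equation}\label{Split}
\text{the vertices of $N_y$ with colour $\alpha$ lie in $R$, and the others
lie in $N_x$.}
\end{equation}

For each $y\in L$, choose a set $S_y$ that forces $y$, and a model $M_y$ in
$G[D_y]$ witnessing this. Then $\alpha\in S_y$, since otherwise $M_y$ and
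\eqref{Split} show that $S_y$ forces $x$. This leaves $2^{h-2}$ possibilities
for $S_y$.

Suppose that $|L|>2^{h-2}k$. Then some $k+1$ leaves $y_0,y_1,\dots,y_k$ have
the same set $S$. By \eqref{Split}, every branch set of
$M_{y_0},\dots,M_{y_k}$ has a neighbour in $R$, and has a neighbour in $N_x$
of each colour in $S\setminus\{\alpha\}$. Let $B$ be any branch set of
$M_{y_0}$. Then $R\cup B$ induces a connected subgraph, which is disjoint from
and adjacent to every branch set of $M_{y_1},\dots,M_{y_k}$. These $k$ models,
with $R\cup B$ as the root, form a $\Cl{h-|S|+1,k}$-model in $G[D_x]$. Each of
its branch sets has a neighbour in $N_x$ of each colour in
$S\setminus\{\alpha\}$. Thus $S\setminus\{\alpha\}$ forces $x$, which is
impossible since $x$ is free. Hence $|L|\leq2^{h-2}k$.
\end{proof}

A rooted tree is the union of its root-to-leaf paths, so Lemma~\ref{Key}
gives:

\begin{cor}\label{ShortPaths}
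Let $h\geq2$ and $k\geq1$. If $G$ has no $\Cl{h,k}$ minor and no path on more
than $p$ vertices, then $G$ is $(h-1)$-colourable with clustering $2^{h-2}kp$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $h:=\tcn(\GG)$, choose $k$ with $\Cl{h,k}\notin\GG$, and let $d$ bound the
treedepth of the graphs in $\GG$. A path in the closure of a tree of depth at
most $d$ has at most $2^d-1$ vertices. This follows by induction on $d$, since
deleting the root leaves at most two subpaths, each in the closure of a tree
of depth at most $d-1$. As $\GG$ is minor-closed, none of its members has a
$\Cl{h,k}$ minor. By Corollary~\ref{ShortPaths}, each of them is
$(h-1)$-colourable with clustering $2^{h+d-2}k$. Thus $\cchi(\GG)\leq h-1$,
and \eqref{Lower} completes the proof.
\end{proof}

\section{Pathwidth}\label{Pathwidth}

The next lemma, with a slightly larger bound, is due to Norin, Scott and
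Wood~\cite{NSW}, who report that Eppstein found it independently. We include a
version of their argument for completeness.

\begin{lem}\label{TwoColours}
A graph $G$ of pathwidth at most $w$ can be $2$-coloured so that every
monochromatic path has fewer than $(w+2)!$ vertices.
\end{lem}

\begin{proof}
If $w=0$ then $G$ has no edges, so let $w\geq1$. Take a maximal family of
pairwise disjoint non-empty bags $A_1,\dots,A_m$, listed in their order in the
sequence, and let $A$ be their union. Every non-empty bag meets $A$, so $G-A$
has pathwidth at most $w-1$. Colour $G-A$ with $0$ and $1$ by induction, and
give the vertices of $A_i$ the colour $i\bmod2$.

A path that meets $A_i$ and $A_j$, where $i<j$, meets every bag between them.
In particular it meets $A_{i+1}$, and so is not monochromatic. Hence a
monochromatic path has at most $w+1$ vertices in $A$, and deleting them leaves
at most $w+2$ monochromatic paths in $G-A$. Its number of vertices is
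therefore at most $(w+1)+(w+2)((w+1)!-1)=(w+2)!-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{PathwidthThm}]
Let $h:=\tcn(\GG)$, choose $k$ with $\Cl{h,k}\notin\GG$, and let $w$ bound the
pathwidth of the graphs in $\GG$. Split $G\in\GG$ into two induced subgraphs
by Lemma~\ref{TwoColours}, and apply Corollary~\ref{ShortPaths} to each, with
disjoint sets of colours. This $(2h-2)$-colours $G$ with clustering
$2^{h-2}k\,(w+2)!$.
\end{proof}

\section{Fractional Colouring}\label{Fractional}

As in \cite{NSW}, the upper bound uses a theorem of Dvo\v{r}\'ak and
Sereni~\cite{DS}.

\begin{thm}[\cite{DS}]\label{Fragile}
Let $\GG$ be a proper minor-closed class and let $0<\delta<1$. There is an
integer $d$ such that each $G\in\GG$ has induced subgraphs $G_1,\dots,G_s$
of treedepth at most $d$, for some $s\geq1$, with every vertex of $G$ in at
least $(1-\delta)s$ of them.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{FractionalThm}]
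Let $h:=\tcn(\GG)$ and choose $k$ with $\Cl{h,k}\notin\GG$. Fix
$\delta\in(0,1)$, and apply Theorem~\ref{Fragile} to $G\in\GG$. By
Section~\ref{Treedepth}, each $G_i$ is $(h-1)$-colourable with clustering
$2^{h+d-2}k$. Giving each of the $(h-1)s$ colour classes weight
$1/((1-\delta)s)$ yields a fractional $\frac{h-1}{1-\delta}$-colouring of $G$
with this clustering. Letting $\delta\to0$ gives
$\dfchi(\GG)\leq\cfchi(\GG)\leq h-1$.

For the lower bound, recall that $\Cl{h-1,m}\in\GG$ for every $m$. In its
underlying $m$-ary tree, give each vertex $v$ at distance $i$ from the root
the mass $\mu(v):=m^{-i}$. The total mass is $h-1$. Since $\mu(v)$ is the
proportion of the leaves that lie in the subtree rooted at $v$, a set in which
no vertex is an ancestor of another has mass at most $1$.

Suppose that $Y$ induces a subgraph of $\Cl{h-1,m}$ with maximum degree at
most $\Delta$. The vertices of $Y$ with no proper ancestor in $Y$ have total
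mass at most $1$. Each such vertex $v$ has at most $\Delta$ proper descendants
in $Y$, each of mass at most $\mu(v)/m$. Thus $\mu(Y)\leq1+\Delta/m$. So a
fractional $t$-colouring of $\Cl{h-1,m}$ with defect $\Delta$, sets $Y_i$ and
weights $a_i$ satisfies
$$h-1\leq\sum_i a_i\,\mu(Y_i)\leq t\,(1+\Delta/m).$$
Letting $m\to\infty$ with $t$ and $\Delta$ fixed gives $\dfchi(\GG)\geq h-1$.
\end{proof}

\end{document}
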